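\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\del}{\backslash}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}

\begin{document}

\title[The $\Theta$-closed Matroids]{An extension to all matroids of a theorem of Crenshaw and Oxley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crenshaw and Oxley determined the binary matroids in which every theta-graph is completed by an element. We remove the representability hypothesis, letting connected restrictions of nullity two play the role of theta-graphs. The resulting matroids are exactly those obtained by direct sums and parallel connections from uniform matroids, cycle matroids of complete graphs, and projective geometries. We also treat the weaker requirement that just the graphic thetas be complete, in every contraction. Over a finite field, a highly connected matroid with this property is close to a projective geometry or to a Dowling geometry over a group of odd order. Over $GF(3)$, there are exactly four such simple matroids of each large rank.
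\end{abstract}

\maketitle

\section{Introduction}

Crenshaw and Oxley~\cite{CO} call a restriction of a matroid $M$ a \emph{theta-graph} if it arises from $U_{1,3}$ by series extensions. Its three series classes are its \emph{arcs}, and it is \emph{complete} if there is an element $e$ of $M$ such that each arc either equals $\{e\}$ or forms a circuit with $e$. When all of its theta-graphs are complete, $M$ is \emph{$\Theta_3$-closed}. Extending a theorem of Jamison and Mulder~\cite{JM} on graphs, they proved the following.

\begin{theorem}\label{COthm}
The $\Theta_3$-closed binary matroids are the matroids obtainable by direct sums and parallel connections from circuits, cycle matroids of complete graphs, and binary projective geometries.
\end{theorem}

Here we extend Theorem~\ref{COthm} to all matroids. Matroids are finite, basepoints of parallel connections are not loops, and projective geometries include the non-Desarguesian planes. Undefined terms are as in~\cite{oxley}.

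In a binary matroid, the theta-graphs are precisely the connected restrictions of nullity two. Accordingly, a \emph{theta} of an arbitrary matroid $M$ is a set $T$ such that $M|T$ is connected and $r(T)=|T|-2$. Its \emph{arcs} are the series classes of $M|T$. Since $(M|T)^*$ is connected and has rank two, there are at least three arcs, and their complements in $T$ are the circuits of $M|T$. The theta-graphs are the thetas with exactly three arcs. An element $e$ \emph{completes} an arc $A$ if $e\in\cl(T-A)$ and either $A=\{e\}$ or $A\cup e$ is a circuit. We call $M$ \emph{$\Theta$-closed} if each arc of each theta is completed by some element. By Lemma~\ref{complete}, a binary matroid is $\Theta$-closed if and only if it is $\Theta_3$-closed. Our main result is as follows.

\begin{theorem}\label{main}
The following are equivalent for a matroid $M$.
\begin{itemize}
\item[(i)] $M$ is $\Theta$-closed.
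\item[(ii)] Every circuit of $M$ spans a modular flat.
\item[(iii)] Every connected flat of $\si(M)$ is modular.
\item[(iv)] $M$ is obtainable by direct sums and parallel connections from uniform matroids, cycle matroids of complete graphs, and projective geometries.
\end{itemize}
\end{theorem}

The proof does not use Theorem~\ref{COthm} or the theorem of Jamison and Mulder, so it gives new proofs of both.

One could instead keep the definition of $\Theta_3$-closed unchanged. Outside the binary case, this condition restricts a matroid very little. For each $q\geq3$, every $GF(q)$-representable matroid is a contraction of a $\Theta_3$-closed one (Proposition~\ref{wild}). We therefore call $M$ \emph{hereditarily $\Theta_3$-closed} if $M/C$ is $\Theta_3$-closed for all $C\subseteq E(M)$. For binary matroids this is again the original notion, by~\cite[Proposition~2.1]{CO}.

Let $e_1,\dots,e_r$ be a basis of $GF(q)^r$ and let $\Gamma$ be a subgroup of $GF(q)^*$. The \emph{Dowling geometry} $Q_r(\Gamma)$ is represented by the vectors $e_i$ and $e_i-\lambda e_j$ with $i<j$ and $\lambda\in\Gamma$; see~\cite{dowling}. For the trivial group, it is $M(K_{r+1})$.

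\begin{theorem}\label{fields}
For every prime power $q$, there is an integer $k$ with the following property. Let $M$ be a simple, vertically $k$-connected, $GF(q)$-representable matroid of rank $r\geq k$ that is hereditarily $\Theta_3$-closed. Then $M$ has a spanning restriction $N$ that is either a projective geometry over a subfield of $GF(q)$, or $Q_r(\Gamma)$ for a subgroup $\Gamma$ of $GF(q)^*$ of odd order. Moreover, $E(N)$ contains a flat of $M$ of rank at least $r-k$.
\end{theorem}

Each of these geometries is hereditarily $\Theta_3$-closed. For $q=3$, we obtain an exact list, which shows that $M$ need not equal $N$.

\begin{theorem}\label{ternary}
There is an integer $k$ such that a simple, vertically $k$-connected, ternary matroid of rank $r\geq k$ is hereditarily $\Theta_3$-closed if and only if it is $PG(r-1,3)$ or is represented over $GF(3)$ by
\[\{e_i:1\leq i\leq r\}\cup\{e_i-e_j:1\leq i<j\leq r\}\cup Z,\]
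where $Z$ is $\emptyset$, $\{e_1+e_2\}$, or $\{e_1+e_i:2\leq i\leq r\}$.
\end{theorem}

We do not determine the hereditarily $\Theta_3$-closed matroids of low connectivity, nor do we give an exact list for $q\geq4$.

Thetas are the non-trivial double circuits of matroid matching theory, and being $\Theta$-closed is a variant of the series reduction properties of Dress and Lov\'asz~\cite{DL}. Their double circuit property (see also~\cite{JNS}) holds in all pseudomodular matroids~\cite{HK} and implies the closure hypothesis of Theorem~\ref{fields} (Proposition~\ref{dcp}). Kahn and Kung~\cite{KK} showed that a different hypothesis on modular flats leads to projective and Dowling geometries. Geelen and Nelson~\cite{GN} proved a dichotomy similar to that of Theorem~\ref{fields}, in terms of minors and perturbations, for matroids that are assumed to have a spanning clique.

Section~\ref{prelims} relates thetas to modular flats. Section~\ref{irred} finds the basic $\Theta$-closed matroids, and Section~\ref{mainsec} deduces Theorem~\ref{main}. Theorems~\ref{fields} and~\ref{ternary} are proved in Sections~\ref{high} and~\ref{examples}.

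\section{Preliminaries}\label{prelims}

An \emph{ear} of a set $Z$ in $M$ is a circuit of $M/Z$ that is independent in $M$. Every proper subset of an ear is skew to $Z$, and so spans no non-loop element of $\cl(Z)$. This gives the first part of the next lemma.

\begin{lemma}\label{complete}
\begin{itemize}
\item[(i)] If $A$ is an ear of $Z$ and $e$ is a non-loop element of $\cl(A)\cap\cl(Z)$, then $A=\{e\}$ or $A\cup e$ is a circuit.
\item[(ii)] An element completes an arc $A$ of a theta $T$ if and only if it is a non-loop element of $\cl(A)\cap\cl(T-A)$.
\item[(iii)] A theta-graph is complete if and only if some element completes one of its arcs, and then this element completes all three.
\end{itemize}
\end{lemma}

\begin{proof}
An arc $A$ is an ear of $T-A$, so (ii) follows from (i). Let $A_1$, $A_2$, and $A_3$ be the arcs of a theta-graph. By submodularity, $\cl(A_1\cup A_2)\cap\cl(A_2\cup A_3)$ has rank at most $|A_2|$, so
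\begin{equation}\label{meet}
\cl(A_1\cup A_2)\cap\cl(A_2\cup A_3)=\cl(A_2).
\end{equation}
Thus an element that completes $A_1$ lies in every $\cl(A_i)$. Now (iii) follows from (ii).
\end{proof}

A flat $F$ is \emph{modular} if $r(F)+r(Y)=r(F\cup Y)+r(F\cap Y)$ for every flat $Y$. We use two standard facts; see~\cite{bry} or~\cite[Section~6.9]{oxley}. First, it suffices to check this equation when $r(F\cap Y)=0$. Second, if $F$ is modular in $M$, then so is every modular flat of $M|F$. The next lemma is a form of Brylawski's short-circuit axiom~\cite{bry}.

\begin{lemma}\label{ears}
A flat $F$ is modular if and only if $\cl(A)\cap F$ contains a non-loop element for every ear $A$ of $F$.
\end{lemma}

\begin{proof}
If $A$ is an ear of $F$, then $r(F)+r(A)-r(F\cup A)=1$, so the condition is necessary. If $F$ is not modular, then some flat $Y$ with $r(F\cap Y)=0$ is not skew to $F$. A basis of $Y$ is dependent in $M/F$, so it contains an ear of $F$, and this ear violates the condition.
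\end{proof}

\begin{proposition}\label{equiv}
Statements {\rm(i)}, {\rm(ii)}, and {\rm(iii)} of Theorem~\ref{main} are equivalent.
\end{proposition}

\begin{proof}
If $A$ is an ear of a circuit $C$, then $C\cup A$ is a theta having $A$ as an arc. Every arc of every theta arises in this way. The ears of $C$ are the ears of $\cl(C)$ together with the non-loop singletons in $\cl(C)-C$, and the latter complete themselves. By Lemmas~\ref{complete} and~\ref{ears}, (i) and (ii) are equivalent.

Flats of rank at most one are modular, so (ii) depends only on $\si(M)$ and we may assume that $M$ is simple. Clearly (iii) implies (ii). Assume (ii), and let $A$ be an ear of a connected flat $F$. Choose a smallest subset $B$ of $F$ for which $A\cup B$ is a circuit. By Lemma~\ref{ears}, it is enough to show that $|B|=1$.

Suppose that $|B|\geq2$, and let $G=\cl(A\cup B)$. Then $r(F)+r(G)-r(F\cup G)=|B|$, so $F\cap G=\cl(B)$. As $M|F$ is connected, it has a hyperplane $H$ avoiding two elements of $B$. Since $G$ is modular, $r(G\cap H)\geq|B|-1$. Hence $G\cap H$ contains an element $f$ of $\cl(B)-B$. Take a circuit $B'\cup f$ with $B'\subseteq B$. Then $|B'|\geq2$ and $\cl(B')$ is modular. The set $A\cup(B-B')$ is an ear of $\cl(B')$, so $A\cup(B-B')\cup g$ is a circuit for some $g$ in $\cl(B')$. This contradicts the choice of $B$.
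\end{proof}

\begin{proposition}\label{closed}
The class of $\Theta$-closed matroids is closed under restrictions to flats, direct sums, and parallel connections.
\end{proposition}

\begin{proof}
The first two assertions are immediate from the definition. Let $M$ be the parallel connection, with basepoint $p$, of $\Theta$-closed matroids $M_1$ and $M_2$ with ground sets $E_1$ and $E_2$. By Proposition~\ref{equiv}, we may assume that both are simple. If $Z$ is a flat of $M$ or contains $p$, then
\[r(Z)=r(Z\cap E_1)+r(Z\cap E_2)-|Z\cap\{p\}|.\]
Apply this to $F$, $Y$, $F\cup Y$, and $F\cap Y$, where $F$ and $Y$ are flats and $p\in F$. It follows that $F$ is modular whenever each $F\cap E_i$ is modular in $M_i$. In particular, $E_i$ is modular, so each circuit of $M_i$ spans a modular flat of $M$. Every other circuit of $M$ is $(C_1\cup C_2)-p$, where $C_i$ is a circuit of $M_i$ containing $p$. Its closure is $\cl(C_1)\cup\cl(C_2)$, which is also modular.
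\end{proof}

\section{The Irreducible $\Theta$-closed Matroids}\label{irred}

Call $M$ \emph{irreducible} if it is simple and connected and $M/p$ is connected for every element $p$. Every simple $3$-connected matroid is irreducible. The goal of this section is the following case of Theorem~\ref{main}.

\begin{theorem}\label{irredthm}
An irreducible $\Theta$-closed matroid is a uniform matroid, the cycle matroid of a complete graph, or a projective geometry.
\end{theorem}

As in~\cite{CO}, we work with connected hyperplanes. In the next five lemmas, $M$ is irreducible, $\Theta$-closed, and not uniform. By Proposition~\ref{equiv}, all of its connected flats are modular.

\begin{lemma}\label{hyp}
$M$ has a connected hyperplane of rank at least two.
\end{lemma}

\begin{proof}
Take a non-spanning circuit, and let $F$ be maximal among the proper connected flats containing it. If $A$ is any ear of $F$, then $A\cup e$ is a circuit for some $e$ in $F$, so $\cl(F\cup A)$ is connected. Hence $F\cup A$ spans $M$.

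As $M$ is connected, $F$ is not skew to its complement, so it has an ear $A$. Take $e$ as above and let $G=\cl(A\cup e)$. Then $r(F)+r(G)=r(M)+1$ and $F\cap G=\{e\}$. Since $M/e$ is connected, there is an element $x$ outside $F\cup G$. The modular flat $G$ meets $\cl(F\cup x)$ in a line. If $g$ is a point of this line other than $e$, then $\{x,g\}$ is an ear of $F$. Thus $F\cup\{x,g\}$ spans $M$, so $F$ is a hyperplane.
\end{proof}

Fix such a hyperplane $F$, and let $X=E(M)-F$. For distinct $x$ and $y$ in $X$, the line through $x$ and $y$ meets $F$ in exactly one point, which we denote by $x*y$. Let
\[S_x=\{x*y:y\in X-x\}.\]
Then $X\subseteq\cl(S_x\cup x)$. If $x$, $y$, and $z$ are non-collinear points of $X$, then $\{x*y,x*z,y*z\}$ is a triangle. Hence every two points of $S_x$ lie in a triangle of $M|F$.

We also have $r(X)\geq3$. Indeed, $M$ has no coloop, and if $X$ were spanned by two of its points $x$ and $y$, then $M/(x*y)$ would be disconnected. In particular, $M|F$ has a triangle.

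\begin{lemma}\label{Firred}
$M|F$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $(F_1,F_2)$ is a $1$-separation of $(M|F)/p$, and take $x$ in $X$. Any two points of $S_x-p$ lie in a triangle of $M|F$, so in $(M|F)/p$ they are parallel or lie in a triangle. We may therefore assume that $S_x\subseteq F_1\cup p$. Then $F_1\cup x$ spans $X$ in $M/p$, so $(F_1\cup X,F_2)$ is a $1$-separation of $M/p$, a contradiction.
\end{proof}

\begin{lemma}\label{fill}
Let $x$, $y$, and $z$ be non-collinear points of $X$. If $H'$ is a connected hyperplane of $M|F$ containing $y*z$ but not $x*y$, then $F-H'\subseteq S_x$.
\end{lemma}

\begin{proof}
Let $H=\cl(H'\cup y)$. This is a hyperplane of $M$ with $H\cap F=H'$. It is connected because it contains the triangle $\{y,z,y*z\}$, and it avoids $x$ because it avoids $x*y$. Take $f$ in $F-H'$. As $H$ is modular, the line through $x$ and $f$ meets $H$ in a point $w$. Then $w\in X-x$ and $f=x*w$.
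\end{proof}

\begin{lemma}\label{cliquecase}
If $M|F=M(K_n)$ with $n\geq4$, then $M\cong M(K_{n+1})$.
\end{lemma}

\begin{proof}
Let $x$, $y$, and $z$ be non-collinear points of $X$, and let $v$ be the common end of the edges $x*y$ and $x*z$. By Lemma~\ref{fill} with $H'=E(K_n-v)$, the set $S_x$ contains every edge at $v$. The edges in $S_x$ are pairwise adjacent and $n\geq4$, so $S_x$ has no other edges. Thus $v$ depends only on $x$, and we write $v=v(x)$.

Any two points $x$ and $y$ of $X$ extend to such a triple, so $v(x)$ and $v(y)$ are the two ends of $x*y$. Since $S_x$ contains every edge at $v(x)$, the map $x\mapsto v(x)$ is a bijection from $X$ to $V(K_n)$. Form $K_{n+1}$ by letting each $x$ label an edge from a new vertex to $v(x)$. For $Y\subseteq F$ and $x\in Z\subseteq X$, the equation
\[r(Y\cup Z)=1+r(Y\cup\{x*z:z\in Z-x\})\]
holds in both $M$ and $M(K_{n+1})$. Hence these matroids are equal.
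\end{proof}

\begin{lemma}\label{pgcase}
If $M|F$ is a line or a projective geometry, then $M$ is a projective geometry or is isomorphic to $M(K_4)$.
\end{lemma}

\begin{proof}
Let $x$, $y$, and $z$ be non-collinear points of $X$, and take $f$ in $F-\{y*z\}$. The connected matroid $(M|F)/(y*z)$ has a cocircuit containing $f$ and $x*y$. Every flat of $M|F$ is connected, so Lemma~\ref{fill} gives $f\in S_x$. Thus
\begin{equation}\label{almost}
F-\{y*z\}\subseteq S_x.
\end{equation}

If $S_x=F$ for all $x$ in $X$, then every line of $M$ has at least three points. Hence every flat is connected, and so is modular. Then $M$ is a projective geometry by~\cite[Proposition~6.9.1]{oxley}.

Now suppose that $f\in F-S_x$. By~\eqref{almost}, $S_x=F-f$, and $y*z=f$ whenever $x$, $y$, and $z$ are non-collinear. Fix such $y$ and $z$, and let $L$ be the line through them. For $w$ in $X-\{x,y,z\}$, one of $\{x,y,w\}$ and $\{x,z,w\}$ is non-collinear. Thus $y*w=f$ or $z*w=f$, so $w\in L$. Hence $X-x\subseteq L$.

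The line through $y$ and $x*z$ avoids $x$ and differs from $L$, so $x*z\notin S_y$. Repeating the last argument with $y$ in place of $x$, we see that $X-y$ lies on the line through $x$ and $z$. Therefore $X=\{x,y,z\}$ and $F=\{x*y,x*z,y*z\}$, so $M\cong M(K_4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irredthm}]
We use induction on the rank. Suppose that $M$ is not uniform, and take $F$ as above. By Proposition~\ref{closed} and Lemma~\ref{Firred}, the induction hypothesis applies to $M|F$. As this matroid has a triangle, it is a line, a projective geometry, or $M(K_n)$ for some $n\geq4$. Lemmas~\ref{cliquecase} and~\ref{pgcase} finish the proof.
\end{proof}

\section{The Main Result}\label{mainsec}

We now assemble the proof of Theorem~\ref{main}, and then show why thetas with more than three arcs must be considered.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{equiv}, it remains to show that (i) and (iv) are equivalent. Every circuit of a uniform matroid is spanning, and every flat of a projective geometry is modular, so these matroids satisfy (ii). Every theta of $M(K_n)$ is a complete theta-graph. Thus (iv) implies (i) by Proposition~\ref{closed}.

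For the converse, we use induction on $|E(M)|$. Loops and parallel elements can be introduced using $U_{0,1}$ and $U_{1,2}$, and components can be treated separately. So let $M$ be simple and connected. If $M/p$ is disconnected for some $p$, then $M$ is the parallel connection of its restrictions to two proper flats~\cite[Theorem~7.1.16]{oxley}, and these restrictions satisfy (iv) by induction. Otherwise, Theorem~\ref{irredthm} applies.
\end{proof}

The pieces in this proof are restrictions of $M$. A simple connected binary uniform matroid with at least two elements is a circuit, so we recover Theorem~\ref{COthm}.

The second part of the next result shows that the word ``hereditarily'' cannot be omitted from Theorem~\ref{fields} for any $q\geq3$.

\begin{proposition}\label{wild}
Let $q\geq3$ be a prime power.
\begin{itemize}
\item[(i)] Every $GF(q)$-representable matroid is a contraction of a $GF(q)$-representable matroid with no theta-graph.
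\item[(ii)] For every $k$, there is a $k$-connected $GF(q)$-representable matroid, of rank and girth at least $k$, with no theta-graph.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P$ be represented by a spanning list of vectors in $GF(q)^s$. Suppose that, for all linearly independent functionals $\phi$ and $\psi$, some listed vector $v$ has $\phi(v)=0\neq\psi(v)$. (This is the condition defining a minimal linear code.) Then every rank-$2$ contraction of $P$ has $q+1$ points, so $P^*$ has no theta-graph.

For (i), represent the dual of the given matroid and append all vectors of the ambient space.

For (ii), choose $s^2$ vectors independently and uniformly at random. The condition above fails with probability at most $q^{2s}(1-q^{-2})^{s^2}$. Some $k$ of the vectors are dependent with probability at most $s^{2k}q^{k-s}$. By Hoeffding's inequality, some hyperplane contains at least half of the vectors with probability at most $q^s\exp(-s^2/18)$. For large $s$, we can avoid all three events. Then each partition $(Y,Z)$ of $E(P)$ with $|Y|\leq|Z|$ satisfies
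\[r(Y)+r(Z)-r(P)=r(Y)\geq\min\{|Y|,k\}.\]
Thus $P^*$ is $k$-connected. Its rank is $s^2-s$ and its girth exceeds $s^2/2$.
\end{proof}

\section{The Highly Connected Hereditarily $\Theta_3$-closed Matroids}\label{high}

This section proves Theorem~\ref{fields}. We first find a large complete graph in $M$, then enlarge it until it spans, and finally determine the geometry around it.

Let $\FF=GF(q)$ have characteristic $p$, and let $M$ be a hereditarily $\Theta_3$-closed matroid of rank $r$, represented in $V=\FF^r$. Write $E$ for the set of all scalar multiples of the representing vectors, including $0$. A subspace is \emph{flat} if it is spanned by a subset of $E$. When $U$ is flat, the image of $E$ in $V/U$ corresponds to a contraction of $M$, so the lemmas below may also be applied in $V/U$.

\begin{lemma}\label{rule}
Let $U_1,\dots,U_n$ be flat subspaces, and suppose that $z\in E+U_i$ for all $i$. Then $z\in E$ if either
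\begin{itemize}
\item[(i)] $n=3$ and the sum $\langle z\rangle+U_1+U_2+U_3$ is direct; or
\item[(ii)] $n=4$ and the sum $U_1+U_2+U_3+U_4$ is direct.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $z\notin E$. In (i), the subspace $W_i=U_i+\langle z\rangle$ is flat, so it contains a minimal set $A_i$ of elements of $M$ spanning $z$. The sum of the spaces $W_i/\langle z\rangle$ is direct, so $A_1$, $A_2$, and $A_3$ are the arcs of a theta-graph. An element completing it lies in $W_1\cap W_2=\langle z\rangle$, a contradiction. In (ii), only $0$ lies in the sum of every three of the subspaces, so (i) applies to some three of them.
\end{proof}

A \emph{clique} is a subset $A$ of $V$ such that $x-y\in E$ for all $x$ and $y$ in $A$. Translates of cliques are cliques, and an affinely independent clique of size $n$ gives an $M(K_n)$-restriction. A \emph{form} of \emph{length} $t$, where $1\leq t\leq4$, is a map
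\[f(x_1,\dots,x_t)=a_1x_1+\dots+a_tx_t+w\]
with coefficients $a_i$ in $\FF^*$ and constant term $w$ in $V$. It is \emph{valid} on $A$ if $f(A^t)\subseteq E$. The next two lemmas produce valid forms.

\begin{lemma}\label{spread}
Let $A$ be a clique, $U$ a flat subspace, and $f$ a form of length $t$. Suppose that $f$ maps $9q$ members of $A^t$ into $E+U$, and that the $9qt$ entries of these tuples are affinely independent modulo $U$. Then $f+u$ is valid on $A$ for some $u$ in $U$. When $U=\{0\}$, nine tuples suffice.
\end{lemma}

\begin{proof}
First let $U=\{0\}$ and take nine such tuples. Let $y\in A^t$ and $Y=\langle y_1,\dots,y_t\rangle$. The $9t$ entries have linear rank at least $9t-1$, so they have rank at least $9t-5$ modulo $Y$. Hence there are four tuples $x^1,\dots,x^4$ whose entries are together linearly independent modulo $Y$. The subspaces $U_s=\langle x^s_i-y_i:1\leq i\leq t\rangle$ are flat, their sum is direct, and $f(y)\in E+U_s$ for each $s$. By Lemma~\ref{rule}(ii), $f(y)\in E$.

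In general, we use induction on $\dim U$. Write $U=U'\oplus\langle e\rangle$ with $U'$ flat. For some $\gamma$ in $\FF$, the form $f+\gamma e$ maps nine of the tuples into $E+U'$. By the first paragraph, applied in $V/U'$, it maps all of $A^t$ into $E+U'$. The induction hypothesis now applies to $U'$ and $f+\gamma e$.
\end{proof}

Fix $m=m(q)$ such that every colouring of the pairs from an $m$-element set with $q^6$ colours has a monochromatic subset of size $9qp+1$. The reduction of a matrix to a constant pattern in the next proof is a standard use of Ramsey's Theorem; compare~\cite{DOOV}.

\begin{lemma}\label{ramsey}
Let $A$ be a clique containing $0$ and a basis $e_1,\dots,e_n$ of a subspace $W$. Let $U_0$ be a flat subspace with $U_0\cap W=\{0\}$, let $y\in V$, and let $t\leq3$. Suppose that $z_1,\dots,z_m\in W$ and that $I_1,\dots,I_m$ are $t$-tuples of distinct indices such that, for all $j$,
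\begin{itemize}
\item[(i)] $y+z_j\in E+U_0$; and
\item[(ii)] the coordinates of $z_j$ are non-zero throughout $I_j$ and zero throughout $I_i$ for each $i<j$.
\end{itemize}
Then, for some $j$, the coordinates of $z_j$ on $I_j$ are the coefficients of a form that is valid on $A$ and has its constant term in $y+W+U_0$.
\end{lemma}

\begin{proof}
By (ii), the tuples are disjoint. Colour a pair $j<i$ by the restrictions of $z_j$ to $I_j$ and $I_i$. Take a monochromatic set of size $9qp+1$ and discard its last member. Along the resulting subsequence, $z_j$ restricts to a fixed tuple $a$ on $I_j$, and to a fixed tuple $c$ on each later $I_i$. Split the subsequence into $9q$ runs of $p$ consecutive terms.

Let $U$ be spanned by $U_0$, the vectors $e_l$ with $l$ in no retained tuple, and the vectors $e_l-e_{l'}$ for which $l$ and $l'$ occupy the same position in two tuples from the same run. Then $U$ is flat. Factoring out $U$ adds up corresponding coordinates within each run. In particular, the vectors $e_l$ with $l$ in the last tuple of a run are linearly independent modulo $U$.

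Let $j$ be last in its run, with $I_j=(l_1,\dots,l_t)$. Earlier tuples contribute nothing to $z_j$, and each later run contributes $pc=0$. Hence $z_j\equiv a_1e_{l_1}+\dots+a_te_{l_t}$ modulo $U$. Now apply Lemma~\ref{spread} to $a_1x_1+\dots+a_tx_t+y$.
\end{proof}

We need two results of Geelen, Gerards, and Whittle~\cite{GGW}: the grid theorem, and their strengthening of Tutte's Linking Theorem (see also~\cite[Section~8.5]{oxley}). Write $\lambda_M(Y)=r(Y)+r(E(M)-Y)-r(M)$. For disjoint sets $F$ and $X$, let $\kappa_M(F,X)$ be the minimum of $\lambda_M(Y)$ over all $Y$ with $F\subseteq Y\subseteq E(M)-X$.

\begin{theorem}\label{ggw}
\begin{itemize}
\item[(i)] For each planar graph $G$, the $GF(q)$-representable matroids with no $M(G)$-minor have bounded branch-width.
\item[(ii)] If $F$ and $X$ are disjoint sets in any matroid $M$, then $M$ has a minor $N$ on $F\cup X$ with $N|F=M|F$ and $\lambda_N(F)=\kappa_M(F,X)$.
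\end{itemize}
\end{theorem}

\begin{lemma}\label{bigclique}
For each $n$, there is an integer $b(q,n)$ such that, if $M$ has branch-width at least $b(q,n)$, then there is an affinely independent clique of size $n$.
\end{lemma}

\begin{proof}
We may assume that $n\geq3+q^3(2q+1)$. The \emph{graph} of affinely independent points $x_1,\dots,x_n$ has an edge $ij$ when $x_i-x_j\in E$.

\begin{sublemma}\label{threeconn}
If this graph is $3$-connected, then it is complete.
\end{sublemma}

Suppose that $i$ and $j$ are non-adjacent, and take three internally disjoint paths from $i$ to $j$. Let $U_s$ be spanned by the vectors corresponding to all but the last edge of the $s$th path. These edges, together with $ij$, form a tree. Thus Lemma~\ref{rule}(i) gives $x_i-x_j\in E$, and~\ref{threeconn} holds.

By Theorem~\ref{ggw}(i), we may assume that $M$ has the cycle matroid of an $n$-vertex wheel as a minor. Any two $\FF$-representations of a graphic matroid are projectively equivalent~\cite[Section~6.6]{oxley}. Hence, for some flat subspace $U$, there are $n$ affinely independent points of $V/U$ whose graph contains this wheel. By~\ref{threeconn}, they form a clique.

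We lift this clique to $V$ one dimension at a time, so we may assume that $U=\langle e\rangle$. Choose preimages $x_1,\dots,x_n$ and scalars $\gamma_{ij}$ with $x_j-x_i+\gamma_{ij}e\in E$. There is a set $J$ of $2q+1$ indices $j>3$ on which $(\gamma_{1j},\gamma_{2j},\gamma_{3j})$ is constant. By adding multiples of $e$ to $x_1$, $x_2$, and $x_3$, we make $1$, $2$, and $3$ adjacent to all of $J$. For each remaining index $l$, three members $j$ of $J$ have the same value of $\gamma_{lj}$. Adding a multiple of $e$ to $x_l$ makes $l$ adjacent to all three. The resulting graph is $3$-connected, so it is complete.
\end{proof}

\begin{lemma}\label{grow}
Let $K$ be a largest affinely independent clique, translated so that $0\in K$. Let $F$ be the set of elements of $M$ in $W=\langle K\rangle$. Then $\kappa_M(F,X)<q^m$ for every cocircuit $X$ that avoids $F$.
\end{lemma}

\begin{proof}
Suppose not, and let $H$ be the hyperplane of $V$ spanned by $E(M)-X$. Take $N=M/C\del D$ as in Theorem~\ref{ggw}(ii). Then $\langle C\rangle\subseteq H$ and $\langle C\rangle\cap W=\{0\}$, so $\langle C\rangle$ extends to a flat subspace $U_0$ with $H=W\oplus U_0$. Modulo $\langle C\rangle$, the span of $X$ meets $W$ in dimension at least $q^m$. This remains true modulo $U_0$.

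Fix $y$ in $V-H$. Every element of $X$ has a scalar multiple in $y+H$, so the set $Z_0=\{z\in W:y+z\in E+U_0\}$ has at least $q^m$ members. Use $K-\{0\}$ as a basis of $W$. For $j=1,\dots,m$ in turn, choose a coordinate $i_j$ that is not constant on $Z_{j-1}$. Let $Z_j$ be a largest subset of $Z_{j-1}$ on which this coordinate is constant, and choose $z_j$ in $Z_{j-1}-Z_j$. These choices are possible since $|Z_j|\geq q^{m-j}$ at each stage.

Take $z$ in $Z_m$. Then $z_j-z$ is non-zero at $i_j$ and zero at $i_1,\dots,i_{j-1}$. Apply Lemma~\ref{ramsey} to these vectors, with $t=1$ and with $y+z$ in place of $y$. We obtain a form $ax+w$ that is valid on $K$, where $w\notin H$. Thus $K\cup\{-w/a\}$ is a larger affinely independent clique, a contradiction.
\end{proof}

\begin{proposition}\label{spanning}
Suppose that $r\geq37$ and that some clique affinely spans $V$. Then there are a basis $e_1,\dots,e_r$ of $V$, a subset $G$ of $E$, and a set $J$ of at most $5m$ indices such that every vector in $E-G$ has a non-zero coordinate in $J$, and $G$ consists of the scalar multiples of either
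\begin{itemize}
\item[(i)] the vectors with all coordinates in some subfield $\FF_0$; or
\item[(ii)] the vectors of $Q_r(\Gamma)$, for some subgroup $\Gamma$ of $\FF^*$ of odd order.
\end{itemize}
\end{proposition}

\begin{proof}
Extend the given clique to a maximal clique $A$. Translating $A$ changes only the constant terms of its valid forms. If $a_1x_1+\dots+a_tx_t+w$ is valid on $A$, then maximality gives
\begin{equation}\label{operation}
-(a_2x_2+\dots+a_tx_t+w)/a_1\in A\quad\text{for all }x_2,\dots,x_t\in A.
\end{equation}
Once a basis has been chosen, call a tuple of distinct indices a \emph{witness} for a vector $z$ if the coordinates of $z$ on it are non-zero and are not the coefficients of any form valid on $A$. In each of two cases, we choose the basis and $G$ so that every vector in $E-G$ has a witness of length two or three.

\smallskip
\emph{Case 1: $A$ is a coset of an additive subgroup of $V$.} Translate $A$ so that it is a subgroup. Then $A\subseteq E$, and $\FF_0=\{\lambda\in\FF:\lambda A\subseteq A\}$ is a subfield. Choose the basis within $A$ and define $G$ by (i). Then $G\subseteq E$. If $a_1x_1+a_2x_2+w$ is valid, then~\eqref{operation} gives first $w/a_1\in A$ and then $a_2/a_1\in\FF_0$. Every vector outside $G$ has two non-zero coordinates whose ratio is not in $\FF_0$, and these provide a witness.

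\smallskip
\emph{Case 2: $A$ is not such a coset.} We begin with the following.

\begin{sublemma}\label{short}
No form of length three or four is valid on $A$.
\end{sublemma}

Suppose otherwise, and translate so that $0\in A$. By~\eqref{operation}, $bA+cA+w\subseteq A$ for some non-zero scalars $b$ and $c$ and some vector $w$. Since $A$ is finite, $bA=A-w=cA$. Hence $A-w$ is closed under addition and so is a subgroup. This contradiction proves~\ref{short}.

Consider the group of maps $x\mapsto\lambda x+w$, with $\lambda\in\FF^*$, that preserve $A$. Suppose that it contains the translation by a non-zero vector $w$. Choose $36$ vectors in $A$ that, together with $w$, are linearly independent. For any four of them, Lemma~\ref{rule}(i) with the subspaces
\[\langle x_1-x_2\rangle,\qquad\langle x_1+w-x_2\rangle,\qquad\langle x_1-x_4\rangle\]
shows that $x_1-x_2+x_3-x_4\in E$. By Lemma~\ref{spread}, this contradicts~\ref{short}.

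Thus sending a map to its multiplier $\lambda$ identifies the group with a subgroup $\Gamma$ of the cyclic group $\FF^*$. If $\Gamma$ is trivial, translate so that $0\in A$. Otherwise, translate so that the fixed point of a generator is $0$. Then $(\lambda-1)x\in E$ for all $x$ in $A$ and $\lambda$ in $\Gamma$, so $A\subseteq E$, and maximality again gives $0\in A$. In both cases, $\lambda A=A$ for all $\lambda$ in $\Gamma$.

Suppose that $|\Gamma|$ is even. Then $p$ is odd and $-A=A$. For linearly independent $x_1,\dots,x_4$ in $A$, the vectors $x_1+x_2$, $x_1+x_3$, $x_1+x_4$, and $x_1+x_2+x_3+x_4$ are linearly independent. Lemma~\ref{rule}(i), with the subspaces spanned by the first three, puts the fourth in $E$. By Lemma~\ref{spread}, this also contradicts~\ref{short}. Hence $|\Gamma|$ is odd.

Choose the basis within $A$ and define $G$ by (ii). Then $G\subseteq E$. A vector outside $G$ has either at least three non-zero coordinates, or exactly two, say $a_1$ and $a_2$, with $-a_2/a_1\notin\Gamma$. It has a witness by~\ref{short} or~\eqref{operation}, respectively. This ends Case 2.

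\smallskip
Now, for as long as possible, choose vectors $z_1,z_2,\dots$ in $E-G$, with witnesses $I_1,I_2,\dots$ of length two or three, so that $z_j$ vanishes on all earlier witnesses. By Lemma~\ref{ramsey} with $y=0$ and $U_0=\{0\}$, there are fewer than $m$ witnesses of each length. Their union is the required set $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
Take $k\geq\max\{3b(q,q^m+1),\,q^m+1,\,5m,\,37\}$. Since $M$ is vertically $k$-connected, if $\lambda_M(Y)<k-1$, then one of $Y$ and $E(M)-Y$ is spanning and the other has rank $\lambda_M(Y)$.

Suppose that $M$ has a branch-decomposition in which each displayed set $Y$ has $\lambda_M(Y)<k/3$. Direct each edge of the tree towards its spanning side. A sink is not a leaf, and it partitions $E(M)$ into three sets of rank less than $k/3$. This is impossible as $r\geq k$. Thus $M$ has branch-width at least $k/3$.

Take $K$ and $F$ as in Lemma~\ref{grow}. By Lemma~\ref{bigclique}, $r(F)\geq q^m$. Suppose that some cocircuit $X$ avoids $F$, and let $F\subseteq Y\subseteq E(M)-X$. As $Y$ is not spanning, either $\lambda_M(Y)\geq k-1$ or $\lambda_M(Y)=r(Y)\geq r(F)$. Hence $\kappa_M(F,X)\geq q^m$, contrary to Lemma~\ref{grow}.

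Therefore $K$ affinely spans $V$, and Proposition~\ref{spanning} applies. The set $G$ gives the restriction $N$. The flat spanned by $\{e_i:i\notin J\}$ lies in $E(N)$ and has rank at least $r-k$.
\end{proof}

\section{Dowling Geometries and Ternary Matroids}\label{examples}

In this section, we show that all of the geometries in Theorem~\ref{fields} occur, and we prove Theorem~\ref{ternary}. We keep the notation $V$ and $E$, but no longer assume that $M$ is $\Theta_3$-closed.

Suppose that $M$ has an incomplete theta-graph, and let $W_1$, $W_2$, and $W_3$ be the spans of its arcs. Each $W_s$ meets each of the other two, and also their sum, in dimension one. So all three contain a common non-zero vector $z$, and the sum of the spaces $W_s/\langle z\rangle$ is direct. By Lemma~\ref{complete}, $z\notin E$. For every subspace $Y$ containing $z$,
\begin{equation}\label{count}
\sum_{s=1}^3\bigl(\dim(W_s\cap Y)-1\bigr)\leq\dim Y-1.
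\end{equation}
Let $z=\sum z_ie_i$ have support $S$, and write $\FF^S=\langle e_i:i\in S\rangle$. We identify $Q_r(\Gamma)$ with the set of scalar multiples of its vectors.

\begin{lemma}\label{matching}
Suppose that $E\subseteq Q_r(\Gamma)$ and $z\notin Q_r(\Gamma)$. Then $|S|=4$. Each $W_s\cap\FF^S$ is spanned by the two vectors $z_ie_i+z_je_j$ given by a partition of $S$ into pairs, and all three partitions occur. Moreover, $|\Gamma|$ is even.
\end{lemma}

\begin{proof}
Coordinate flats of Dowling geometries are modular~\cite{dowling}, so $W_s\cap\FF^S$ is spanned by vectors of $Q_r(\Gamma)$. As it contains $z$, its dimension is at least $\max\{2,|S|/2\}$. Taking $Y=\FF^S$ in~\eqref{count}, we find that $|S|=4$ and that all three dimensions equal two. The spanning vectors must then be as described. The partitions differ because any two of the spaces $W_s$ meet in $\langle z\rangle$.

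The six vectors $z_ie_i+z_je_j$ span $\FF^S$, so $p\neq2$. Also $-z_j/z_i\in\Gamma$ for all distinct $i$ and $j$ in $S$. Multiplying these ratios around a triangle gives $-1\in\Gamma$.
\end{proof}

\begin{proposition}\label{occur}
Projective geometries, and the matroids $Q_r(\Gamma)$ with $|\Gamma|$ odd, are hereditarily $\Theta_3$-closed.
\end{proposition}

\begin{proof}
These matroids are $\Theta_3$-closed, by Theorem~\ref{main} and Lemma~\ref{matching}. Each of their contractions has rank at most two or simplifies to a geometry of the same kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ternary}]
Take $k$ as in the proof of Theorem~\ref{fields}, with $k\geq328$. Suppose first that $M$ is hereditarily $\Theta_3$-closed and is not $PG(r-1,3)$. Then Case 2 in the proof of Proposition~\ref{spanning} holds.

Let $v_0,\dots,v_r$ be affinely independent points of the clique $A$. Each vector is uniquely $\sum c_iv_i$ with $\sum c_i=0$. Its \emph{weight} is the number of non-zero coordinates $c_i$. Factoring out $v_i-v_j$ \emph{merges} the indices $i$ and $j$, adding the corresponding coordinates.

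We claim that, after at most one merge, no vector of $E$ has weight exceeding three. Suppose that one does, and set aside four of its non-zero coordinates. Among any three elements of $GF(3)$, some non-empty subcollection sums to zero. So we can merge other indices to obtain $108$ zero coordinates. While the weight exceeds four, merge two indices with equal non-zero coordinates. Modulo a flat subspace $U$, the vector is now $x_1+x_2-x_3-x_4$ for four of the points $v_i$. Let $y_1,\dots,y_4$ be any four of the $108$ points with coordinate zero. Lemma~\ref{rule}(i), with the subspaces
\[\langle y_1-y_3\rangle,\qquad\langle y_1-y_4\rangle,\qquad\langle x_h-y_h:1\leq h\leq4\rangle,\]
gives $y_1+y_2-y_3-y_4\in E+U$. By Lemma~\ref{spread}, this contradicts~\ref{short}, so the claim holds.

Thus, up to sign, every non-zero vector in $E$ is some $v_i-v_j$ or is $v_T=\sum_{i\in T}v_i$ for a triple $T$. Let $\mathcal T$ be the set of triples that occur. Suppose that two of them have at most one common index. After at most one merge, we may take them to be $T=\{0,1,2\}$ and $\{0,3,4\}$. Lemma~\ref{rule}(i), with $\langle v_T\rangle$, $\langle v_1-v_3\rangle$, and $\langle v_1-v_4\rangle$, then puts $v_1+v_2-v_3-v_4$ in the image of $E$, contrary to the claim. Hence distinct members of $\mathcal T$ share two indices.

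If $|\mathcal T|\geq2$, we may assume that $\mathcal T$ contains $\{0,1,2\}$ and $\{0,1,3\}$. For $i\geq4$, Lemma~\ref{rule}(i), with $\langle v_i-v_j\rangle$ for $j\in\{0,2,3\}$, gives $\{0,1,i\}\in\mathcal T$. A triple not containing $\{0,1\}$ meets one of these triples in at most one index. So, after relabelling, $\mathcal T$ is empty, is $\{\{0,1,2\}\}$, or consists of all triples containing $\{0,1\}$. Putting $e_i=v_i-v_0$ gives the three stated choices of $Z$.

For the converse, consider the family of matroids, of all ranks, given by these three choices. It is closed under contraction followed by simplification. Indeed, contracting $v_i-v_j$ merges two indices and leaves a set of triples of one of the three kinds. Contracting a member of $Z$, say $e_1+e_2$, replaces $e_2$ by $-e_1$ and yields the third kind. By Proposition~\ref{occur}, it remains to show that the members with $Z\neq\emptyset$ are $\Theta_3$-closed.

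Suppose that one is not, and take $z$, $S$, and the spaces $W_s$ as at the start of this section. Regard $e_a\pm e_b$ as an edge joining $a$ and $b$. If $W_s$ contains $e_i+e_j$ but not $e_i$, then $E\cap W_s$ contains a path from $i$ to $j$ that uses an edge in $Z$. For each other vertex $l$ of this path, $W_s$ contains one of $e_i\pm e_l$. The path passes through $1$ and, when $Z=\{e_1+e_2\}$, also through $2$.

Suppose that $z\in Q_r(\{1,-1\})$. We may take $z=e_i+e_j$. If $1\notin\{i,j\}$, let $l=1$. Otherwise, as $z\notin E$, we have $Z=\{e_1+e_2\}$ and $2\notin\{i,j\}$, and we let $l=2$. Each $W_s$ contains $e_i$ or one of $e_i\pm e_l$, so it meets $\langle e_i,e_j,e_l\rangle$ in dimension at least two. This contradicts~\eqref{count}.

Hence Lemma~\ref{matching} applies with $\Gamma=\{1,-1\}$. Call a pair $\{i,j\}\subseteq S$ \emph{even} if $z_i=z_j$. Every three members of $S$ include an even pair, so there are at least two even pairs, and one of them avoids $1$. If $\{i,j\}$ is an even pair avoiding $1$, then the space $W_s$ containing $e_i+e_j$ does not contain $e_i$, so it contains one of $e_i\pm e_1$. The description of $W_s\cap\FF^S$ now shows that $1\notin S$. It also shows that two even pairs $\{i,j\}$ and $\{i',j'\}$ cannot belong to the same $W_s$, which would then contain one of $e_i\pm e_{i'}$. Thus two of the spaces $W_s$ meet $Y=\FF^S+\langle e_1\rangle$ in dimension at least three. Now~\eqref{count} gives $5\leq4$, a contradiction.
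\end{proof}

Finally, we justify a remark from the introduction. For a theta $T$, let $D(T)$ be the intersection of the closures of the circuits in $T$. A matroid has the \emph{double circuit property} if $r(D(T))\geq d-2$ whenever $T$ is a theta with $d$ arcs.

\begin{proposition}\label{dcp}
A matroid with the double circuit property is hereditarily $\Theta_3$-closed.
\end{proposition}

\begin{proof}
By~\eqref{meet}, a theta-graph $T$ is completed by any non-loop element of $D(T)$. So it suffices to show that the property passes from $M$ to $M/e$ for each non-loop element $e$.

Let $T$ be a theta of $M/e$ with $d$ arcs. If $e\notin\cl_M(T)$, then $T$ is a theta of $M$, and contracting $e$ does not change the rank of $D(T)$. Otherwise $T\cup e$ is a theta of $M$, in which $e$ either forms a new arc or is added to an arc $A$. In the first case, $D(T\cup e)$ has rank at least $d-1$, and contracting $e$ lowers this by at most one. In the second, $D(T\cup e)$ lies in $\cl_M(T-A)$, which avoids $e$, so its rank is unchanged. In each case, we obtain a set of rank at least $d-2$ in $M/e$ that lies in the closure of every circuit of $(M/e)|T$.
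\end{proof}

\begin{thebibliography}{99}

\bibitem{bry} T. Brylawski, Modular constructions for combinatorial geometries, \emph{Trans. Amer. Math. Soc.} 203 (1975), 1--44.

\bibitem{CO} C. Crenshaw and J. Oxley, A binary-matroid analogue of a graph connectivity theorem of Jamison and Mulder, \emph{Adv. in Appl. Math.} 151 (2023), 102577.

\bibitem{DOOV} G. Ding, B. Oporowski, J. Oxley, and D. Vertigan, Unavoidable minors of large $3$-connected binary matroids, \emph{J. Combin. Theory Ser. B} 66 (1996), 334--360.

\bibitem{dowling} T. A. Dowling, A class of geometric lattices based on finite groups, \emph{J. Combin. Theory Ser. B} 14 (1973), 61--86.

\bibitem{DL} A. Dress and L. Lov\'asz, On some combinatorial properties of algebraic matroids, \emph{Combinatorica} 7 (1987), 39--48.

\bibitem{GGW} J. Geelen, B. Gerards, and G. Whittle, Excluding a planar graph from $GF(q)$-representable matroids, \emph{J. Combin. Theory Ser. B} 97 (2007), 971--998.

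\bibitem{GN} J. Geelen and P. Nelson, The structure of matroids with a spanning clique or projective geometry, \emph{J. Combin. Theory Ser. B} 127 (2017), 65--81.

\bibitem{HK} W. Hochst\"attler and W. Kern, Matroid matching in pseudomodular lattices, \emph{Combinatorica} 9 (1989), 145--152.

\bibitem{JNS} B. Jackson, A. Nixon, and B. Smith, The $k$-fold circuit property for matroids, arXiv:2412.14782.

\bibitem{JM} R. E. Jamison and H. M. Mulder, Graphs constructible from cycles and complete graphs, \emph{Discrete Math.} 340 (2017), 2301--2306.

\bibitem{KK} J. Kahn and J. P. S. Kung, A classification of modularly complemented geometric lattices, \emph{European J. Combin.} 7 (1986), 243--248.

\bibitem{oxley} J. Oxley, \emph{Matroid Theory}, Second edition, Oxford University Press, New York, 2011.

\end{thebibliography}

\end{document}
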